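\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbb M}
\newcommand{\calD}{\mathcal D}
\newcommand{\algB}{\mathbf B}
\newcommand{\algD}{\mathbf D}
\newcommand{\HerFO}{\mathrm{HerFO}}
\newcommand{\EMSO}{\exists\mathrm{MSO}_2}
\newcommand{\AMSO}{\forall\mathrm{MSO}_2}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\HER}{Her}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\rt}{right}

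\title{Finite-Domain CSPs in Hereditary First-Order Logic\\ and Monadic coNP: undecidability and tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of finite structures is in \emph{hereditary first-order logic} (HerFO) if it consists of the structures all of whose substructures satisfy a fixed first-order sentence. Bodirsky and Guzm\'an-Pro asked for a characterization of the finite-domain constraint satisfaction problems (CSPs) in HerFO, and for an unconditional proof that all of them are in P.

We show that no effective characterization exists: it is undecidable whether $\CSP(\bB)$ is in HerFO for a given finite structure $\bB$. We also give the requested proof, for a much stronger logic: every finite-domain CSP whose complement is in monadic NP has bounded width, even if quantification over sets of tuples is allowed. If the template contains equality, then its core even has a near-unanimity polymorphism. In this case the CSP is in NL, and in L if it belongs to HerFO; both bounds are attained. Finally, we answer a third question of the same authors by showing that a finite-domain CSP defined hereditarily by a negative sentence is already first-order definable.
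\end{abstract}

\tableofcontents

\section{Introduction}
The logical study of \emph{constraint satisfaction problems} goes back to Feder and Vardi~\cite{FV}. For a finite structure $\bB$, the \emph{template}, the problem $\CSP(\bB)$ asks whether an input structure has a homomorphism to $\bB$. For several logics we now know exactly which of these problems they define. Atserias~\cite{Atserias} and Rossman~\cite{Rossman} proved that first-order logic defines those with finitely many minimal obstructions, and Larose, Loten, and Tardif~\cite{LLT} showed how to test this condition. Barto and Kozik~\cite{BK} described the CSPs of \emph{bounded width}, i.e., those solved by Datalog. Together with the lower bounds of Atserias, Bulatov, and Dawar~\cite{ABD}, their theorem also settles the case of fixed-point logic with counting. In each of these cases an algorithm can read $\bB$ and decide whether $\CSP(\bB)$ is definable.

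Less is known about logics that certify unsatisfiability by guessing sets. Every finite-domain CSP is in \emph{monadic NP}, the existential fragment of monadic second-order logic. So it is natural to ask which ones are also in \emph{monadic coNP}. Fagin~\cite{Fagin} separated these two classes using connectivity. Ajtai and Fagin~\cite{AF} proved that directed reachability is not in monadic NP, and Cosmadakis~\cite{Cosmadakis} used logical reductions to place several NP-complete problems outside monadic coNP. These results concern individual problems, whereas here we consider all finite templates.

\subsection*{Hereditary first-order logic}
For a first-order sentence $\phi$, let $\HER(\phi)$ be the class of finite structures all of whose non-empty induced substructures satisfy $\phi$. The classes of this form make up $\HerFO$, which was introduced by Bodirsky and Guzm\'an-Pro~\cite{BG}. A violating substructure can be guessed, so
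\[
\HerFO\ \subseteq\ \text{monadic coNP}\ \subseteq\ \AMSO,
\]
where $\AMSO$ extends monadic coNP by universal quantification over sets of tuples of the input relations.

It is shown in~\cite{BG} that $\HerFO$ contains coNP-complete CSPs with infinite templates. A sequel~\cite{BGext} studies $\HerFO$ up to polynomial-time equivalence. The following are Problems 2--4 of~\cite[Section~6]{BG}.
\begin{itemize}
\item Prove, with no assumption from complexity theory, that the finite-domain CSPs in $\HerFO$ are in P.
\item Determine which finite-domain CSPs are in $\HerFO$.
\item Decide whether negative connected sentences suffice to define all CSPs in $\HerFO$.
\end{itemize}

\subsubsection*{Three examples}
The following well-known problems illustrate the three logics.

\begin{example}[Undirected reachability]\label{ex:ustcon}
An instance of $\CSP(\{0,1\};=,\{0\},\{1\})$ is unsatisfiable if and only if its underlying graph has a path from a vertex labelled $0$ to a vertex labelled $1$. Let $\psi$ state that one vertex has both labels, or that two vertices with labels $0$ and $1$ have degree one and all others have degree two. A shortest such path satisfies $\psi$. Conversely, a finite model of $\psi$ contains such a path, because each component has an even number of vertices of odd degree. Hence this L-complete CSP equals $\HER(\lnot\psi)$.
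\end{example}

\begin{example}[Bipartite graphs]
The problem $\CSP(K_2)$ is not in $\HerFO$~\cite{BG}, but it is in monadic coNP. One guesses a loop, or a $2$-regular induced subgraph together with a $2$-colouring that has exactly one monochromatic edge.
\end{example}

\begin{example}[Directed reachability]\label{ex:stcon}
The NL-complete problem $\CSP(\{0,1\};=,\le,\{0\},\{1\})$ is not in monadic coNP~\cite{AF}, but it is in $\AMSO$. One guesses the \emph{arcs} of a path and checks their in- and out-degrees.
\end{example}

\subsection*{Our contributions}
We answer all three questions. Let $\bB$ be a finite structure.
\begin{itemize}
\item It is undecidable whether $\CSP(\bB)$ is in $\HerFO$ (Theorem~\ref{thm:undecidable}). This holds even for templates that have a semilattice polymorphism and whose CSP is in L and in monadic coNP. So the requested characterization cannot be effective, in contrast with the logics above.
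\item If $\CSP(\bB)$ is in $\AMSO$, then it has bounded width and hence is in P (Theorem~\ref{thm:tractable}). If moreover $\bB$ contains equality, then its core has a near-unanimity polymorphism and $\CSP(\bB)$ is in NL; for $\HerFO$ this bound improves to L (Corollary~\ref{cor:equality}). For two-element templates we classify $\AMSO$ completely (Corollary~\ref{cor:boolean}).
\item Negative sentences hereditarily define only those finite-domain CSPs that are first-order definable (Theorem~\ref{thm:negative}).
\end{itemize}

The undecidability result needs a way to force a grid, although the CSPs we construct are defined by tree-shaped rules. The grid comes from \emph{minimality}. If two steps fail to commute in a suitable part of an obstruction, then there is a shortcut, and the obstruction is not minimal.

The tractability result uses two ideas from earlier work. Splitting a cycle off a coloured graph by exchanging two edges goes back to Fagin~\cite{Fagin}; see also~\cite{FSV}. The case distinction between affine divisors and cube term blockers follows the route by which Dalmau, Krokhin, and Manokaran~\cite{DKM} obtained near-unanimity polymorphisms for approximation problems.

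\subsection*{Outline}
Section~\ref{sec:prelim} collects the tools that we cite. Section~\ref{sec:negative} treats negative sentences, Section~\ref{sec:undec} proves undecidability, and Section~\ref{sec:tract} proves tractability. These three sections are independent of each other. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Structures and logics}
Signatures are finite and relational, domains are non-empty, and substructures are induced. A \emph{minimal obstruction} of $\bB$ is a finite structure outside $\CSP(\bB)$ whose proper substructures all lie in $\CSP(\bB)$. The following is immediate from the definitions; see also~\cite[Section~3]{BG}.

\begin{observation}\label{obs:separate}
We have $\CSP(\bB)=\HER(\lnot\psi)$ if and only if $\psi$ holds in every minimal obstruction of $\bB$ and in no member of $\CSP(\bB)$.
\end{observation}

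Distances are measured in the Gaifman graph. The \emph{$r$-neighbourhood} of an element $a$ is the substructure on the elements at distance at most $r$ from $a$, with $a$ distinguished. We use the following form of Hanf's theorem; see~\cite{FSV} or~\cite[Chapter~4]{Libkin}.

\begin{theorem}\label{thm:hanf}
If some bijection between two finite structures preserves the isomorphism types of $3^k$-neighbourhoods, then the structures satisfy the same sentences of quantifier rank at most $k$.
\end{theorem}

An \emph{$\EMSO$ sentence} has the form $\exists X_1\dots\exists X_l.\,\phi$, where $\phi$ is first-order and each $X_i$ ranges either over the subsets of the domain or over the subsets of a specified input relation. A class of finite structures is in $\AMSO$ if such a sentence defines its complement.

\subsection*{Polymorphisms}
A finite structure is a \emph{core} if all its endomorphisms are automorphisms. Every finite structure has the same CSP as one of its substructures that is a core. A \emph{polymorphism} of $\bB$ is a homomorphism $f\colon\bB^n\to\bB$. It is \emph{idempotent} if $f(x,\dots,x)=x$. It is a \emph{near-unanimity} operation if $n\ge3$ and $f$ returns $x$ whenever all arguments but at most one equal $x$.

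We write $\algB$ for the algebra on $B$ whose operations are the idempotent polymorphisms of $\bB$. A relation is \emph{compatible} with an algebra if all its operations preserve it. A \emph{divisor} is a quotient $\algD/\theta$ of a subalgebra $\algD$. We call a divisor \emph{affine} if it carries the structure of a non-trivial abelian group such that all relations $\{\bar x: x_1+\dots+x_m=g\}$ are compatible with it. A \emph{blocker} is a pair of non-empty subuniverses $C\subsetneq C'$ such that $(C')^m\setminus(C'\setminus C)^m$ is compatible for every $m$.

\begin{theorem}\label{thm:algebra}
Let $\bB$ be a finite core.
\begin{enumerate}
\item If $\algB$ has no affine divisor, then it generates a congruence meet-semidistributive variety~\cite{HM,Szendrei,Valeriote}, and $\CSP(\bB)$ has bounded width~\cite{BK}.
\item A finite idempotent algebra in a congruence meet-semidistributive variety has a blocker or a near-unanimity term~\cite{MMM,BIMMVW}.
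\item If $\bB$ has a near-unanimity polymorphism, then $\CSP(\bB)$ is solved by linear Datalog and is in $\mathrm{NL}$~\cite{BKW}. If $\algB$ also has Hagemann--Mitschke terms, then $\CSP(\bB)$ is solved by symmetric Datalog and is in $\mathrm L$~\cite{Kazda}.
\item If $\algB$ has no Hagemann--Mitschke terms, then it has a divisor with two elements $0,1$ that is compatible with the order $0\le1$~\cite{HM,Szendrei,Valeriote}.
\end{enumerate}
\end{theorem}

In the second item, an algebra without a blocker has a cube term~\cite{MMM}. Its variety is then congruence modular~\cite{BIMMVW}, and so, being meet-semidistributive, congruence distributive. A cube term in such a variety yields a near-unanimity term~\cite{BIMMVW}. We only need Hagemann--Mitschke terms to combine the last two items.

\section{Negative sentences and CSPs}\label{sec:negative}
A sentence is \emph{positive} if it is built from atomic formulas, including equalities and $\bot$, using $\land,\lor,\exists,\forall$. It is \emph{negative} if it is the negation of a positive sentence. A negative sentence in prenex conjunctive normal form is \emph{connected} if the atoms of each clause form a connected structure~\cite{BG}.

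\begin{theorem}\label{thm:negative}
The following are equivalent for a finite structure $\bB$.
\begin{enumerate}
\item $\CSP(\bB)=\HER(\phi)$ for a negative connected sentence $\phi$.
\item $\CSP(\bB)=\HER(\phi)$ for a negative sentence $\phi$.
\item $\bB$ has finitely many minimal obstructions up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Minimal obstructions are connected, so under (3) the universal sentence that forbids homomorphisms from each of them witnesses (1).

Assume (2), and suppose that $\bM_1,\bM_2,\dots$ are minimal obstructions of increasing size. Let $\bM$ be a non-principal ultraproduct of them. By Observation~\ref{obs:separate} and \L o\'s's theorem, $\bM\models\lnot\phi$. Every finite substructure of $\bM$ is isomorphic to a proper substructure of some $\bM_n$, and hence maps to $\bB$. As $\bB$ is finite, compactness gives a homomorphism $h\colon\bM\to\bB$. Positive sentences are preserved by surjective homomorphisms, so the substructure of $\bB$ on $h(M)$ satisfies $\lnot\phi$. But this substructure belongs to $\CSP(\bB)$, a contradiction.
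\end{proof}

The CSP of Example~\ref{ex:ustcon} is in $\HerFO$ and has infinitely many minimal obstructions. So no negative sentence defines it hereditarily.

\section{Undecidability of the definability problem}\label{sec:undec}
A \emph{domino system} $\calD=(T,\Hor,\Ver)$ consists of a finite set $T$ of tiles and two binary relations on $T$. A \emph{tiling} of $Q\subseteq\mathbb Z^2$ is a map $t\colon Q\to T$ such that $(t(i,j),t(i+1,j))\in\Hor$ and $(t(i,j),t(i,j+1))\in\Ver$ whenever the points involved lie in $Q$. By K\"onig's lemma, $\calD$ tiles $\mathbb Z^2$ if and only if it tiles every finite square. Berger~\cite{Berger} proved that this property is undecidable.

We assume that $\Hor$ and $\Ver$ are \emph{asymmetric}: neither contains both $(t,t')$ and $(t',t)$, even if $t=t'$. This is arranged by recording both coordinates modulo $3$ in the tiles.

The obstructions of our template consist of two paths that end close to each other, one running vertically and one horizontally. A first-order sentence can verify such paths if it can tell locally which elements belong to which path. We will see that this fails exactly when $\calD$ tiles the plane.

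\subsection*{The template}
The signature has binary symbols $L,U,H,E$, unary symbols $S_0,S_1$, and unary \emph{sort symbols} $P_t$ (for $t\in T$), $C_0$, $C_1$, and $K$. In a structure $\bA$, we call an element
\begin{itemize}
\item a \emph{tile node} if it lies in some $P_t$, and an \emph{$s$-connector} if it lies in $C_s$;
\item a \emph{node} if it is a tile node or a connector;
\item a \emph{link} if it lies in $K$.
\end{itemize}
If $L(x,e)$, respectively $U(x,e)$, holds for a tile node $x$ and a link $e$, we call $x$ a \emph{lower end}, respectively an \emph{upper end}, of $e$. For tile nodes $x,y$ we define the following.
\begin{itemize}
\item $x\uparrow y$ if some link has $x$ as a lower end and $y$ as an upper end.
\item $x\to y$ if there are links $e,e'$ with $H(e,e')$ such that $x$ and $y$ are lower ends of $e$ and $e'$, respectively, or upper ends of $e$ and $e'$, respectively.
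\item $x$ is \emph{supported} if there are links $e,e^-,e^+,d$ with $L(x,e)$, $H(e^-,e)$, $H(e,e^+)$, and $U(x,d)$.
\end{itemize}
The structure $\bA$ is \emph{clean} if no element lies in two sort relations and, whenever $P_t(x)$ and $P_{t'}(y)$, we have that $x\uparrow y$ implies $(t,t')\in\Ver$ and $x\to y$ implies $(t,t')\in\Hor$.

We associate two simple undirected graphs with $\bA$.
\begin{itemize}
\item The vertices of $G_0$ are the tile nodes and the $0$-connectors. Two tile nodes are adjacent if they are related by $\uparrow$.
\item The vertices of $G_1$ are the supported tile nodes and the $1$-connectors. Two such tile nodes are adjacent if they are related by $\to$.
\end{itemize}
In addition, two vertices of $G_s$ are adjacent if they are related by $E$ and at least one of them is an $s$-connector. Adjacent vertices of $G_s$ are at distance at most $3$ in $\bA$.

Let $R_s$ be the union of the components of $G_s$ that meet $S_s$. We say that $\bA$ is \emph{rejected} if it is not clean, or if some element of $R_0$ is at distance at most $6$ from some element of $R_1$. Otherwise $\bA$ is \emph{accepted}.

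\begin{lemma}\label{lem:template}
From $\calD$ one can compute a finite structure $\bB_\calD$ such that $\CSP(\bB_\calD)$ is the class of accepted finite structures. It has a semilattice polymorphism, and its CSP is in $\mathrm L$ and in monadic $\mathrm{coNP}$.
\end{lemma}
\begin{proof}
This is the usual translation of tree-shaped monadic Datalog programs into templates~\cite{FV}. The violations of cleanliness, the edges of $G_0$ and $G_1$, and the distance bound are described by finitely many conjunctive patterns, each of which is a tree. Evaluate these trees one edge at a time, with auxiliary unary symbols for the intermediate results and for $R_0$ and $R_1$. This gives finitely many rules of the forms
\[
Q_1(x)\land\dots\land Q_m(x)\Rightarrow Q(x),\qquad
Q(x)\land R(x,y)\Rightarrow Q'(y),\qquad
Q(x)\land R(y,x)\Rightarrow Q'(y),
\]
with auxiliary symbols in their heads. They derive a special unary symbol $\mathrm{Goal}$ somewhere if and only if the structure is rejected.

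The elements of $\bB_\calD$ are the sets of unary symbols, original or auxiliary, that omit $\mathrm{Goal}$ and are closed under the rules of the first form. An original unary symbol holds of the sets containing it. A binary symbol $R$ holds of the pairs of sets that violate no rule involving $R$. If $\bA$ is accepted, then mapping each element to the set of symbols that hold or are derived there is a homomorphism to $\bB_\calD$. Conversely, if $h\colon\bA\to\bB_\calD$ is a homomorphism, then by induction every symbol derived at $a$ lies in $h(a)$, so $\mathrm{Goal}$ is never derived. Intersection is a polymorphism of $\bB_\calD$.

The graphs $G_0$ and $G_1$ are first-order definable, so the CSP is in L by Reingold's theorem~\cite{Reingold}. For monadic coNP, guess the vertex sets of two induced paths and check degrees as in Example~\ref{ex:ustcon}.
\end{proof}

\subsection*{Definability in the absence of a tiling}
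Call two nodes \emph{close} if their distance is at most $3$. Consider the following first-order properties of a node $x$.
\begin{itemize}
\item[$\alpha(x)$:] $x$ is a vertex of degree two in $G_0$, and every link at distance at most $2$ from $x$ has a lower end and an upper end.
\item[$\beta(x)$:] $x$ is a vertex of degree two in $G_1$.
\end{itemize}

\begin{lemma}\label{lem:grid}
Let $x$ be a node of a clean structure. For $k\ge0$, let $X_k$ be the set of nodes reachable from $x$ in at most $k$ steps between close nodes. If every node in $X_{2N}$ satisfies $\alpha$ and $\beta$, then $\calD$ tiles the $N\times N$ square.
\end{lemma}
\begin{proof}
The nodes in $X_{2N}$ are vertices of both graphs, so they are supported tile nodes. Let $y\in X_{2N-1}$. Every node close to $y$ lies in $X_{2N}$. Hence the neighbours of $y$ in $G_0$ are exactly its $\uparrow$-successors and $\uparrow$-predecessors, and the same holds for $G_1$ and $\to$.

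Let $e,e^-,e^+,d$ be links witnessing that $y$ is supported. By $\alpha(y)$, each of them has a lower and an upper end. An upper end of $e$ is a $\uparrow$-successor of $y$, and a lower end of $d$ is a $\uparrow$-predecessor. A lower end of $e^+$ is a $\to$-successor, and a lower end of $e^-$ is a $\to$-predecessor. By cleanliness and asymmetry, no node is both a successor and a predecessor of $y$ for the same relation. Since $y$ has degree two in both graphs, it has a unique $\uparrow$-successor $\up(y)$ and a unique $\to$-successor $\rt(y)$.

Now let $y\in X_{2N-2}$, and let $z$ be an upper end of $e^+$. The node $\rt(y)$ is a lower end of $e^+$, so $\rt(y)\uparrow z$. The node $\up(y)$ is an upper end of $e$, so $\up(y)\to z$. By uniqueness,
\[
\up(\rt(y))=z=\rt(\up(y)).
\]
For $0\le i,j<N$, assign to $(i,j)$ the tile of the node $\rt^i(\up^j(x))\in X_{i+j}$. By the displayed identity, vertically adjacent points correspond to nodes related by $\uparrow$. Horizontally adjacent points correspond to nodes related by $\to$. Cleanliness shows that this is a tiling.
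\end{proof}

\begin{lemma}\label{lem:definable}
If $\calD$ does not tile $\mathbb Z^2$, then $\CSP(\bB_\calD)$ is in $\HerFO$.
\end{lemma}
\begin{proof}
Fix $N$ such that $\calD$ does not tile the $N\times N$ square. Let $\bM$ be a clean minimal obstruction. For $s\in\{0,1\}$, choose a path $\Pi_s$ in $G_s$ from some $a_s\in S_s$ to some $b_s$, such that $b_0$ and $b_1$ are at distance at most $6$. Choose the two paths with minimum total length. Then $\Pi_s$ is an induced path of $G_s$, and
\begin{equation}\label{eq:far}
(b_0,b_1)\text{ is the only pair in }V(\Pi_0)\times V(\Pi_1)\text{ at distance at most }6.
\end{equation}
We show that $V(\Pi_0)$ and $V(\Pi_1)$ are definable with nine parameters, by formulas from a finite list that does not depend on $\bM$.

\emph{The shape of $\bM$.} Let $Z=\{z_1,\dots,z_9\}$ consist of $a_0$, $a_1$, and the elements of a walk of length at most $6$ from $b_0$ to $b_1$, listed with repetitions if necessary. Let $F_s$ consist of $V(\Pi_s)$ and one choice of witnessing links for each edge of $\Pi_s$ between tile nodes. To $F_1$ we also add links witnessing that each tile node of $\Pi_1$ is supported. The substructure on $F_0\cup F_1\cup Z$ is rejected, so minimality gives
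\[
M=F_0\cup F_1\cup Z.
\]
Note that every element of $F_s$ is within distance $2$ of $\Pi_s$, that the only nodes in $F_s$ are those of $\Pi_s$, and that every link in $F_0$ has a lower and an upper end.

Put $N_s:=V(\Pi_s)\setminus Z$. By~\eqref{eq:far}, the sets $N_0$ and $N_1$ partition the nodes outside $Z$. They have the following two properties.
\begin{enumerate}
\item[(i)] Two nodes outside $Z$ at distance at most $6$ lie in the same set $N_s$.
\item[(ii)] Let $x\in N_s$ be at distance more than $3$ from $Z$. Then $\alpha(x)$ holds if $s=0$, and $\beta(x)$ holds if $s=1$.
\end{enumerate}
Property (i) follows from~\eqref{eq:far}. For (ii), consider an element within distance $3$ of $x$. It is not in $Z$. It is not in $F_{1-s}$ either, since otherwise $x\neq b_s$ would be within distance $5$ of $\Pi_{1-s}$. So it lies in $F_s$. In particular, all neighbours of $x$ in $G_s$ lie on $\Pi_s$. As $\Pi_s$ is induced and $x$ is not one of its endpoints, $x$ has degree two in $G_s$. If $s=0$, then the links within distance $2$ of $x$ lie in $F_0$ and so have both ends. This proves (ii).

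\emph{Defining the paths.} Let $I_0$ be the set of indices $i$ such that $z_i$ is within distance $3$ of a node of $N_0$, and let $I_1:=\{1,\dots,9\}\setminus I_0$. Call a node $x\notin Z$ \emph{$s$-evident} if one of the following holds:
\begin{itemize}
\item $x$ is within distance $3$ of $z_i$ for some $i\in I_s$;
\item $x$ is at distance more than $3$ from $Z$, and it violates $\beta$ (if $s=0$) or $\alpha$ (if $s=1$).
\end{itemize}
By (i), (ii), and the definition of $I_0$, every $s$-evident node lies in $N_s$. A node outside $Z$ that is neither $0$- nor $1$-evident is at distance more than $3$ from $Z$ and satisfies both $\alpha$ and $\beta$.

We claim that from every node $x\notin Z$ one reaches an evident node in at most $2N$ steps between close nodes outside $Z$. Suppose not. Since a non-evident node outside $Z$ is not close to any node in $Z$, induction on $k\le 2N$ shows that $X_k$ avoids $Z$ and contains no evident node. Then Lemma~\ref{lem:grid} gives a tiling of the $N\times N$ square, a contradiction.

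By (i), such steps never leave $N_0$ or $N_1$. Hence $x\in N_s$ if and only if an $s$-evident node is reachable from $x$ in at most $2N$ such steps. This is a first-order condition on $x,z_1,\dots,z_9$ that depends only on $\calD$, $N$, and $I_0$. Adding the elements of $Z\cap V(\Pi_s)$ by equalities, we obtain a formula $\chi_s(x,\bar z)$ that defines $V(\Pi_s)$. Only finitely many pairs $(\chi_0,\chi_1)$ arise in this way.

\emph{The sentence.} Let $\psi$ state that the structure is not clean, or that for one of these pairs $(\chi_0,\chi_1)$ there are $\bar z,a_0,b_0,a_1,b_1$ such that $b_0$ and $b_1$ are at distance at most $6$ and, for both $s$:
\begin{itemize}
\item $a_s\in S_s$, and $\chi_s(x,\bar z)$ defines a set of vertices of $G_s$ containing $a_s$ and $b_s$;
\item either $a_s=b_s$, or in the subgraph of $G_s$ induced by this set, $a_s$ and $b_s$ have degree one and all other vertices have degree two.
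\end{itemize}
We have shown that every minimal obstruction satisfies $\psi$. In any clean finite model of $\psi$, the degree condition puts $a_s$ and $b_s$ in the same component of $G_s$. So every finite model of $\psi$ is rejected, and Observation~\ref{obs:separate} applies.
\end{proof}

\subsection*{Inexpressibility in the presence of a tiling}

\begin{lemma}\label{lem:undefinable}
If $\calD$ tiles the square of side $4\cdot3^k+5$, then $\CSP(\bB_\calD)\neq\HER(\phi)$ for every sentence $\phi$ of quantifier rank at most $k$.
\end{lemma}
\begin{proof}
Let $r:=3^k$ and $n:=2r+2$, and let $t$ be a tiling of $[-n,n]^2$. An \emph{intact patch} has a tile node $v(i,j)\in P_{t(i,j)}$ for each $(i,j)\in[-n,n]^2$, and a link $e(i,j)$ for each $(i,j)\in[-n-1,n+1]^2$. Its binary relations consist of the tuples
\[
L(v(i,j),e(i,j)),\qquad U(v(i,j),e(i,j-1)),\qquad H(e(i,j),e(i+1,j)),
\]
whenever both entries exist. A \emph{damaged patch} has one further link $d$, and the tuple $U(v(0,0),e(0,-1))$ is replaced by $U(v(0,0),d)$.

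Both patches are clean, and all their tile nodes are supported. In both, the components of $G_1$ are the rows. In the intact patch the components of $G_0$ are the columns. In the damaged patch the middle column is broken between $v(0,-1)$ and $v(0,0)$.

Let $\bA$ consist of an intact patch, called patch $0$, and a damaged patch, called patch $1$, together with the following connectors. The \emph{lines} of patch $0$ are its columns, and those of patch $1$ are its rows. For each $s$, join the lines of patch $s$ into a single path $\Pi_s$, using $s$-connectors and $E$-edges:
\begin{itemize}
\item put a connector $a_s\in S_s$ before the first line;
\item put a connector between the end of each line and the beginning of the next;
\item put a \emph{tail} of seven connectors after the last line, ending in $b_s$.
\end{itemize}
Finally, add the tuple $E(b_0,b_1)$. Then $\bA$ is clean, and $\Pi_s$ is the component of $a_s$ in $G_s$. So $\bA$ is rejected. The two sides of $\bA$ are joined only by the last tuple, so elements on different sides at distance at most $6$ both lie on the tails.

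Let $\bA'$ be obtained from $\bA$ by moving the damage, with the link $d$, from patch $1$ to patch $0$. This changes only the two $U$-tuples at the centres of the patches. In $\bA'$ the set $R_0$ ends at the node $v(0,-1)$ of patch $0$ and does not reach the tail. Hence $\bA'$ is accepted.

Let $\bM$ be a minimal obstruction contained in $\bA$, and let $G_s(\bM)$ be its two graphs. They are subgraphs of the corresponding graphs of $\bA$. As $\bM$ is clean and rejected, $G_s(\bM)$ contains the whole of $\Pi_s$ up to the beginning of its tail. Thus $\bM$ contains all tile nodes of both patches. It also contains, in both patches, every link $e(i,j)$ with $|i|,|j|\le n-1$. In patch $0$ this link is the only witness for an edge of $\Pi_0$, and in patch $1$ it is needed for $v(i,j)$ to be supported. Likewise $d\in M$, since $v(0,0)$ is supported in patch $1$. Let $\bM'$ be the substructure of $\bA'$ with domain $M$. It is accepted.

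Give $v(i,j)$ and $e(i,j)$ the \emph{norm} $\max(|i|,|j|)$, give $d$ norm $0$, and give the connectors norm $n$. Adjacent elements differ in norm by at most one. Let $g$ fix $d$ and exchange the corresponding elements of the two patches of norm at most $2r+1=n-1$. On these elements, $g$ is an isomorphism from the substructure of $\bM$ to that of $\bM'$.

Let $f\colon M\to M$ agree with $g$ on the elements of norm at most $r+1$, and fix all other elements. It is a bijection. If $a$ has norm at most $r+1$, then $g$ maps its $r$-neighbourhood in $\bM$ isomorphically onto that of $f(a)$ in $\bM'$. Otherwise, the $r$-neighbourhood of $a$ contains no element of norm at most $1$, so it is the same in $\bM$ and $\bM'$. By Theorem~\ref{thm:hanf}, no sentence of quantifier rank at most $k$ distinguishes the minimal obstruction $\bM$ from $\bM'\in\CSP(\bB_\calD)$. The claim follows from Observation~\ref{obs:separate}.
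\end{proof}

\begin{theorem}\label{thm:undecidable}
It is undecidable whether $\CSP(\bB)$ is in $\HerFO$ for a given finite structure $\bB$. This holds even if the relations of $\bB$ are at most binary, $\bB$ has a semilattice polymorphism, and $\CSP(\bB)$ is in $\mathrm L$ and in monadic $\mathrm{coNP}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:definable} and~\ref{lem:undefinable}, $\CSP(\bB_\calD)$ is in $\HerFO$ if and only if $\calD$ does not tile $\mathbb Z^2$. Now apply Lemma~\ref{lem:template} and Berger's theorem.
\end{proof}

\begin{corollary}
For finite $\bB$ with $\CSP(\bB)$ in $\HerFO$, the least quantifier rank of a sentence that hereditarily defines $\CSP(\bB)$ is not bounded by any computable function of $\bB$.
\end{corollary}
\begin{proof}
Suppose there were such a function, and let $k$ be its value on $\bB_\calD$. By the two lemmas, $\calD$ would tile $\mathbb Z^2$ if and only if it tiles the square of side $4\cdot3^k+5$. This can be decided.
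\end{proof}

\section{Monadic coNP and polymorphisms}\label{sec:tract}
Throughout this section $\bB$ is a finite core, unless stated otherwise. We show that an $\EMSO$ definition of the complement of $\CSP(\bB)$ forces $\bB$ to have strong polymorphisms.

\subsection*{Gadgets and wires}
A \emph{gadget} is an existentially quantified conjunction of relational atoms, whose arguments are variables or parameters from $B$. The built-in equality symbol is not allowed. The following is a standard variant of Geiger's theorem~\cite{Geiger}.

\begin{lemma}\label{lem:gadget}
Let $R\subseteq B^m$ be non-empty and compatible with $\algB$. If no coordinate is constant on $R$ and no two coordinates agree on all of $R$, then $R$ is defined by a gadget.
\end{lemma}
\begin{proof}
Let $r_1,\dots,r_n$ be the tuples of $R$. Regard each element $(b,\dots,b)$ of $\bB^n$ as the parameter $b$ and every other element as a variable. Take the conjunction of all atoms that hold in $\bB^n$. Its solutions are the $n$-ary idempotent polymorphisms $f$ of $\bB$. By assumption, the $m$ elements $(r_1[i],\dots,r_n[i])$ are distinct variables. Quantifying all other variables defines the set of tuples $f(r_1,\dots,r_n)$, which is $R$.
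\end{proof}

We view a conjunction of gadgets as an \emph{instance}: add to $\bB$ a new element for each variable, with the quantified variables renamed apart, and a tuple for each atom. Since $\bB$ is a core, the instance maps to $\bB$ if and only if the conjunction is satisfiable.

Let $\theta$ be a congruence of a subalgebra $\algD$ of $\algB$, and suppose that a gadget $\varepsilon(x,y)=\exists\bar z.\,\varepsilon_0(x,y,\bar z)$ defines $\theta\subseteq D^2$. An \emph{$n$-wire} from a variable $u$ to a variable $v$ is a conjunction
\[
\bigwedge_{j=1}^{n+1}\varepsilon_0(w_{j-1},w_j,\bar z_j),\qquad w_0=u,\quad w_{n+1}=v.
\]
We call $u$ its \emph{start} and $v$ its \emph{end}. Its other variables are \emph{interior}, and they occur nowhere else in the instance. Starts and ends are never interior to any wire. A wire expresses that $(u,v)\in\theta$.

Fix an $\EMSO$ sentence $\Phi=\exists\bar X.\,\phi$. A \emph{coloured instance} is an instance expanded by an admissible interpretation of $\bar X$. The \emph{pattern} of an $n$-wire in a coloured instance is the sequence, for $j=1,\dots,n$, of the quantifier-free types of $(w_{j-1},w_j,\bar z_j)$ over $B$. There are at most $\kappa^n$ patterns, for a constant $\kappa$ that depends only on $\bB$, $\varepsilon$, and $\Phi$.

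To \emph{move} a wire from its start $u$ to $u'$ means to replace $u$ by $u'$ in every tuple that contains both $u$ and an interior variable of the wire. We do this in all relations, including $\bar X$, so the interpretation of $\bar X$ stays admissible. The moved wire can be satisfied whenever $(u',v)\in\theta$ and $u$ takes a value in $D$. Indeed, the only atoms of its first conjunct that stay at $u$ involve just $u$ and parameters, and they hold on all of $D$ because $\theta$ is reflexive.

\begin{lemma}\label{lem:move}
For every $n\ge1$, let $\bC_n$ be a coloured instance containing $n$-wires. Suppose that $\bC_n'$ is obtained from $\bC_n$ by one of the following operations, the same for all $n$.
\begin{enumerate}
\item[(a)] Two wires with the same pattern are each moved to the start of the other.
\item[(b)] One wire is moved from $u$ to $u'\neq u$, where each of $u$ and $u'$ is the start of at least $n$ further wires with the same pattern.
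\end{enumerate}
Then $\bC_n$ and $\bC_n'$ agree on $\phi$ for some $n$.
\end{lemma}
\begin{proof}
Let $\bC$ and $\bC'$ be the ultraproducts of the two sequences, with respect to the same non-principal ultrafilter. They have the same domain, which contains $B$. By \L o\'s's theorem it suffices to show that they are isomorphic.

Suppose that we choose an $n$-wire in $\bC_n$ for all large $n$. For each fixed $j\ge1$, the variables $w_j$ and $\bar z_j$ of the chosen wires determine elements of the ultraproduct. We call the set of all these elements a \emph{ray}. The starts of the chosen wires determine the \emph{start} of the ray, which in $\bC'$ is the new start if the wires were moved.

The variables $w_j$ and $\bar z_j$ occur only in the $j$-th and $(j+1)$-th conjuncts of their wire. So, in both $\bC$ and $\bC'$, a tuple of a relation that meets a ray lies within that ray, its start, and $B$. Which such tuples are present is determined by the patterns of the chosen wires. Moreover, $\bC$ and $\bC'$ differ only in tuples that meet the ray of a moved wire.

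In case (a), the moved wires give two disjoint rays with the same patterns, whose starts are exchanged in $\bC'$. The map that exchanges these rays and fixes everything else is an isomorphism $\bC\to\bC'$.

In case (b), let $\rho_0$ be the ray of the moved wires. For $i\ge1$, let $\rho_i$ be the ray of the $i$-th further wires at $u$, and $\rho_{-i}$ that of the $i$-th further wires at $u'$. These rays are disjoint and have the same patterns. In $\bC$, the ray $\rho_i$ starts at $u$ if $i\ge0$ and at $u'$ otherwise. In $\bC'$, it starts at $u$ if $i\ge1$ and at $u'$ otherwise. So the map that sends each $\rho_i$ to $\rho_{i+1}$ and fixes everything else is an isomorphism $\bC\to\bC'$.
\end{proof}

\subsection*{Two sources of inexpressibility}

\begin{lemma}\label{lem:affine}
If $\algB$ has an affine divisor, then $\CSP(\bB)$ is not in $\AMSO$.
\end{lemma}
\begin{proof}
Let $\algD/\theta$ be an affine divisor with group $G$. For $m\ge3$ and $g\in G$, let $\Sigma_m^g$ be the set of tuples in $D^m$ whose $\theta$-classes sum to $g$. By Lemma~\ref{lem:gadget}, this relation is defined by a gadget. So is $\theta$, namely by
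\[
\exists z_1,z_2\,\big(\Sigma_3^0(x,z_1,z_2)\land\Sigma_3^0(y,z_1,z_2)\big).
\]
Suppose that $\Phi=\exists\bar X.\,\phi$ defines the complement of $\CSP(\bB)$, and fix $g\neq0$.

Given $n$, put $p:=\kappa^n+1$ and $q:=|G|(n+1)\kappa^n$. Take $p$ variables, called \emph{hubs}, and $q$ many $n$-wires from each hub to new variables. Impose $\Sigma_{pq}^g$ on the ends of all the wires. Each end must lie in the class of its hub, and $|G|$ divides $q$, so the classes of the ends sum to $0$. Hence the instance is unsatisfiable, and it has an expansion $\bC_n\models\phi$.

At each hub, some pattern occurs on at least $n+1$ wires. As $p>\kappa^n$, there are two hubs $u\ne u'$ for which this holds with the same pattern. Move one wire with this pattern from $u$ to $u'$, and call the result $\bC_n'$. Assign an element of class $g$ to $u'$ and to the $q+1$ ends now joined to it. Assign an element of class $0$ to all other hubs and ends. The classes of the ends sum to $(q+1)g=g$, so this extends to a solution. Thus $\bC_n'\not\models\phi$ for every $n$, contradicting Lemma~\ref{lem:move}(b).
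\end{proof}

\begin{lemma}\label{lem:blocker}
Let $\theta$ be a congruence of a subalgebra $\algD$ of $\algB$ that is defined by a gadget $\varepsilon$. If $\algD/\theta$ has a blocker, then $\CSP(\bB)$ is not in $\AMSO$.
\end{lemma}
\begin{proof}
Let $C\subsetneq C'\subseteq D$ be the preimages of the two sets of the blocker; they are unions of $\theta$-classes. Choose $c\in C$ and $d\in C'\setminus C$. For $m\ge2$, the relation $O_m:=(C')^m\setminus(C'\setminus C)^m$ is compatible with $\algB$, and by Lemma~\ref{lem:gadget} it is defined by a gadget. Suppose that $\Phi=\exists\bar X.\,\phi$ defines the complement of $\CSP(\bB)$.

Given $n$, put $m:=\kappa^n+1$. Consider the instance that consists of $\varepsilon(d,x_0)$, an $n$-wire from $x_{i-1}$ to $x_i$ for each $i\in\{1,\dots,m\}$, and $O_m(x_1,\dots,x_m)$. The wires put every $x_i$ into the class of $d$, whereas $O_m$ puts some $x_i$ into $C$. So the instance is unsatisfiable and has an expansion $\bC_n\models\phi$.

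There are $i<j$ such that the $i$-th and $j$-th wires have the same pattern. Exchange their starts, and call the result $\bC_n'$. Now the $i$-th wire runs from $x_{j-1}$ to $x_i$, and the $j$-th wire runs from $x_{i-1}$ to $x_j$. So no wire joins $x_i,\dots,x_{j-1}$ to the other variables $x_l$. Assigning $c$ to the former and $d$ to the latter extends to a solution. Thus $\bC_n'\not\models\phi$ for every $n$, contradicting Lemma~\ref{lem:move}(a).
\end{proof}

Neither proof needs any bound on the size or shape of the gadgets for $\Sigma_{pq}^g$ and $O_m$, since the moves take place inside the wires.

\subsection*{Tractability}

\begin{theorem}\label{thm:tractable}
Let $\bB$ be a finite core such that $\CSP(\bB)$ is in $\AMSO$. Then
\begin{enumerate}
\item $\CSP(\bB)$ has bounded width, and
\item $\algD/\theta$ has a near-unanimity term for every subalgebra $\algD$ of $\algB$ and every congruence $\theta$ of $\algD$ that is defined by a gadget.
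\end{enumerate}
In particular, every finite-domain CSP in $\HerFO$ or in monadic $\mathrm{coNP}$ is in $\mathrm P$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:affine}, $\algB$ has no affine divisor. So by Theorem~\ref{thm:algebra}(1), the CSP has bounded width and $\algB$ generates a congruence meet-semidistributive variety. This variety contains $\algD/\theta$, which has no blocker by Lemma~\ref{lem:blocker}. Theorem~\ref{thm:algebra}(2) now gives the second item. For the last statement, replace the template by its core.
\end{proof}

\begin{remark}\label{rem:horn}
The second item also excludes a two-element divisor $\algD/\theta$ whose operations are all conjunctions. The preimage $R$ of the Horn relation $x\land y\Rightarrow z$ would be defined by a gadget, by Lemma~\ref{lem:gadget}. Then $R(x,x,y)\land R(y,y,x)$ would define $\theta$, but no conjunction is a near-unanimity operation.
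\end{remark}

Templates are often assumed to contain equality. In that case we obtain complexity bounds that are optimal, by Examples~\ref{ex:ustcon} and~\ref{ex:stcon}.

\begin{corollary}\label{cor:equality}
Let $\bB$ be a finite structure that has equality among its relations.
\begin{enumerate}
\item If $\CSP(\bB)$ is in $\AMSO$, then the core of $\bB$ has a near-unanimity polymorphism and $\CSP(\bB)$ is in $\mathrm{NL}$.
\item If $\CSP(\bB)$ is in $\HerFO$, then it is in $\mathrm L$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $\bB$ is a core. Let $E$ be the symbol interpreted as equality. For the first item, apply Theorem~\ref{thm:tractable} with $\algD=\algB$ and the gadget $E(x,y)$, and then Theorem~\ref{thm:algebra}(3).

For the second item, it remains to show that $\algB$ has Hagemann--Mitschke terms. Suppose it does not. By Theorem~\ref{thm:algebra}(4) and Lemma~\ref{lem:gadget}, a gadget defines a preorder $\preceq$ on a subset of $B$, with elements $a,b$ such that $a\preceq b$ and $b\not\preceq a$. Given $k$, consider the instance with the constraint $x\preceq y$, a path from the parameter $b$ to $x$, and a path from $y$ to the parameter $a$. Each path has $4\cdot3^k+8$ vertices, and each of its edges is present in $E$ in both directions.

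This instance is unsatisfiable, and it becomes satisfiable when any variable of either path is deleted. So a minimal obstruction $\bM$ inside it contains all variables of both paths. Cut both paths in the middle, and reconnect the halves so that $b$ is joined to $y$ and $a$ is joined to $x$. Since $a\preceq b$, this turns $\bM$ into a structure $\bM'\in\CSP(\bB)$. The identity preserves the isomorphism types of $3^k$-neighbourhoods, because those near the cuts are paths in both structures. As $k$ is arbitrary, Theorem~\ref{thm:hanf} and Observation~\ref{obs:separate} show that $\CSP(\bB)$ is not in $\HerFO$.
\end{proof}

On two elements, the necessary condition is also sufficient, with or without equality.

\begin{corollary}\label{cor:boolean}
Let $\bB$ be any structure with domain $\{0,1\}$. Then $\CSP(\bB)$ is in $\AMSO$ if and only if $\bB$ has a constant polymorphism or a near-unanimity polymorphism.
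\end{corollary}
\begin{proof}
We use Post's lattice~\cite{Post} and the clausal descriptions of Boolean relations in~\cite{CKZ}. Suppose that $\bB$ has neither kind of polymorphism. Then it is a core. Since its signature is finite, its idempotent polymorphisms are all affine, all conjunctions, or all disjunctions. Lemma~\ref{lem:affine} and Remark~\ref{rem:horn} exclude these cases.

If $\bB$ has a constant polymorphism, then $\CSP(\bB)$ is first-order definable. If it has a near-unanimity polymorphism, then, up to exchanging $0$ and $1$, one of the following holds.
\begin{itemize}
\item Every relation is a conjunction of clauses with at most two literals. Then an instance is unsatisfiable if and only if it has an empty clause, or some variable and its negation are reachable from each other in the implication digraph.
\item Every relation is a conjunction of implications, positive unit clauses, and negative clauses of bounded length. Then an instance is unsatisfiable if and only if all variables of some negative clause are reachable from positive unit clauses.
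\end{itemize}
In both cases unsatisfiability is witnessed by boundedly many directed paths whose arcs come from tuples of the instance. These are guessed as in Example~\ref{ex:stcon}, using one set of tuples for each way in which a tuple can yield an arc.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}
The finite-domain CSPs in $\HerFO$ all have bounded width, but no algorithm can recognize their templates. For $\AMSO$ we have a general necessary condition, which we proved sufficient only on two elements. We leave the following questions open.
\begin{enumerate}
\item Is it decidable whether a finite-domain CSP is in monadic coNP, or in $\AMSO$? Our reduction does not address this, since every $\CSP(\bB_\calD)$ is in monadic coNP.
\item Do the bounds NL and L of Corollary~\ref{cor:equality} hold for templates without equality?
\item Does Theorem~\ref{thm:undecidable} hold for digraph templates?
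\item Is the set of finite templates whose CSP is in $\HerFO$ recursively enumerable?
\end{enumerate}

\end{document}
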